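\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{pf}
{\begin{trivlist} \item \noindent{\sc Proof. }} {{\hfill $\Box$}
\end{trivlist}}
\newenvironment{pfof}[1]
{\begin{trivlist} \item \noindent{\sc Proof of\ #1. }} {{\hfill
$\Box$} \end{trivlist}}
\newenvironment{fakethm}
{\begin{trivlist} \item \em}{\end{trivlist}}
\newcounter{mycount}
\newenvironment{mylist}{\begin{list}{{\rm (\roman{mycount})}}%
{\usecounter{mycount}\itemsep 0pt}}{\end{list}}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\prob}{{\mathbb P}}
\newcommand{\cl}[1]{\langle #1 \rangle}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cG}{{\cal G}}
\newcommand{\dof}{\bf}

\title{A First-Order Transition in\\ Finite-Dimensional Bootstrap Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

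\begin{document}
\maketitle

\begin{abstract}
In $r$-neighbour bootstrap percolation, the vertices of a graph are
infected independently with probability $p$, after which the infection
spreads to every vertex with at least $r$ infected neighbours. On
regular trees the final density can jump at a critical point strictly
between $0$ and $1$, whereas on $\Z^d$ the critical point is $0$ or
$1$. We prove that the first-order transition does occur on
finite-dimensional lattices. For all $d\geq2$ and $r\geq2$ we give an
explicit undirected Cayley graph of a finite extension of $\Z^d$ with
$0<p_c<1$, on which the final density is less than $1$ at $p_c$ and
equals $1$ above $p_c$. The jump can be made arbitrarily close to $1$.
The final density is smooth up to and including $p_c$, yet the
threshold of a torus of side $L$ approaches $p_c$ more slowly than any
power of $L$.
\renewcommand{\thefootnote}{}
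\footnote{\hspace{-2em}{\bf Key words:} bootstrap percolation, $k$-core,
first-order transition, jamming, finite-size scaling}
\footnote{\hspace{-2em}{\bf Mathematics Subject Classifications:}
Primary 60K35; Secondary 82B43}
\end{abstract}

\section{Introduction}

Let $G$ be a vertex-transitive graph of finite degree $\Delta$ with
vertex set $V$, and fix $r\geq2$. The {\dof $r$-neighbour bootstrap
percolation model} on $G$ is given by the map
$${\cal B}(A):=A\cup\{z\in V: z\text{ has at least $r$ neighbours in }A\},
\qquad A\subseteq V.$$
If $A$ is infected at the start, then $\cl{A}:=\bigcup_t{\cal B}^t(A)$
is infected in the end. Under the measure $\prob=\prob_p$, let the
random set $W$ contain each vertex independently with probability $p$.
Fix a vertex $o$. We study the {\dof final density} and the
{\dof critical point},
$$\theta(p):=\prob_p(o\in\cl{W}),\qquad p_c:=\inf\{p:\theta(p)=1\}.$$
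The set $V\setminus\cl{W}$ is the $(\Delta-r+1)$-core of the graph
induced by $V\setminus W$, so the model is also known as core
percolation.

Chalupa, Leath and Reich \cite{clr} introduced the model because it has
a first-order transition: on the regular tree with $\Delta\geq r+2$ we
have $0<p_c<1$, and $\theta$ jumps to $1$ at $p_c$. The natural next
question was whether this survives in finite dimensions. Early
simulations suggested that it does \cite{kl}, but for the cubic lattice
they were contradicted by the following result.

\begin{fakethm}
{\bf Theorem (trivial critical points, \cite{ve,sch})} On $\Z^d$ we have
$p_c=0$ if $r\leq d$, and $p_c=1$ if $r>d$.
\end{fakethm}

The jumps seen in simulations with $r\leq d$ are thus finite-size
effects, and they fade very slowly. For $d=r=2$ the threshold of an $L$
by $L$ square is $(\pi^2/18+o(1))/\log L$ \cite{hol}. Gravner and
Holroyd \cite{gh} showed that even the $o(1)$ is at least of order
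$(\log L)^{-1/2}$, and this order is correct \cite{hm}. These results
explain why one sees a transition that is not there. They leave open
whether it is really there on any finite-dimensional lattice. Our main
result is that it is, in every dimension $d\geq2$ and for every
$r\geq2$.

By a {\dof $d$-dimensional lattice} we mean a simple undirected Cayley
graph of finite degree, of a group which has $\Z^d$ as a subgroup of
finite index. In Section \ref{sec-lat} we define explicit
$d$-dimensional lattices $G(d,r,m)$, for $m\geq1$. The smallest,
$G(2,2,1)$, has degree $9$.

\begin{thm}[first-order transition]\label{main}
Let $d\geq2$, $r\geq2$ and $m\geq1$, and consider $r$-neighbour
bootstrap percolation on $G(d,r,m)$. Then $0<p_c<1$, and
$$\theta(p_c)<1,\qquad\text{while}\qquad \theta(p)=1\quad\text{for all }p>p_c.$$
\end{thm}

Slow convergence remains a feature of the true transition. Let $I(L,p)$
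be the probability that every vertex is eventually infected in the model
on the torus $G(d,r,m)/L\Z^d$.

\begin{thm}[slow convergence]\label{slow}
For each fixed $p>p_c$ we have $I(L,p)\to1$ as $L\to\infty$. However,
for every $\epsilon>0$,
$$I(L,\,p_c+L^{-\epsilon})\to0\qquad\text{as }L\to\infty.$$
\end{thm}

In other words, the system size needed to see full infection at density
$p>p_c$ grows faster than every power of $1/(p-p_c)$.

On trees, the jump is preceded by a square-root singularity of $\theta$
\cite{clr,bs}. Here there is no such warning, although the jump may
cover almost the whole of $[0,1]$.

\begin{thm}[shape of the jump]\label{shape}
{\ }
\begin{mylist}
\item The restriction of $\theta$ to $(0,p_c]$ is infinitely
differentiable, including at $p_c$.
\item We have $\theta(p_c)\leq C\,m^{-1/\lceil r/2\rceil}$, where $C$
depends only on $d$ and $r$.
\end{mylist}
\end{thm}
(The degree of $G(d,r,m)$ is bounded in $m$.)

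\subsubsection*{Remarks}

The closest earlier work is that of Toninelli, Biroli and Fisher
\cite{tbf,tb}. Their spiral model is a two-dimensional cellular
automaton with a discontinuous transition and a super-polynomial
crossover length. Its rule asks for particular patterns of infected
sites, and is not a threshold rule on a graph. Its analysis rests on an
exact correspondence with oriented percolation, and on the anisotropy of
that model at criticality (for which see \cite{dtt}). A
three-dimensional relative is studied in \cite{gts}. The geometry of our
planar lattices is modelled on the spiral model. We have no exact
correspondence with another model, and the proof uses no information
about any critical percolation process.

For the $r$-neighbour rule itself, the fate of the tree transition in
finite dimensions has been studied non-rigorously, for instance in
\cite{pr,riz}. The simulations of \cite{pr} on $\Z^4$ indicate a jump
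with no square-root singularity, as in Theorem \ref{shape}(i). The
sudden appearance of cores proved in \cite{hl} concerns finite tori with
$p\to0$. For critical points on other transitive graphs see \cite{bpp}.
In Theorem \ref{main}, the inequality $p_c>0$ follows quickly from a
known result on general update rules \cite{bbms,hs}. The main point is
the behaviour at $p_c$.

The lattices $G(d,r,m)$ are built for the purpose, and they contain no
finite set of healthy vertices that can resist infection from outside.
We do not settle whether $\theta$ has a jump on $\Z^d$ for some $r>d$,
where such sets exist. See the open problems at the end.

\subsubsection*{Outline of Proofs}

We replace each site $x$ of $\Z^d$ by a finite graph, called a cell.
Different vertices of the cell are joined to different pairs of nearby
cells. As a result a cell is filled when both members of one of its
pairs are full, while other combinations of full cells need not suffice.
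The pairs are chosen so that there are open sets of stable directions,
in which a half-space cannot advance unaided. This gives $p_c>0$.

The key deterministic property is that an infected front facing a stable
direction sweeps up any cluster that it touches, however thin, together
with a cone below each cell of the cluster (Lemma \ref{sweep}). So a
front can come to rest only along a Lipschitz surface that cuts no
cluster.

Let $g(s)$ be the probability that an infected ball of radius about $s$
produces a cluster larger by a fixed big factor. If $g(s)$ is small at
all but finitely many scales, then a recursion in the style of
\cite{al} shows that large clusters are very rare, and $\theta<1$.
Suppose instead that $g(s)\geq\delta$ at $\nu$ scales. By symmetry and
the Harris inequality, each of these scales then has a positive density
of balls which a resting front cannot cut. A Lipschitz curve is nearly
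straight at most scales, and a long nearly straight curve cannot avoid
such balls. Hence, if $\nu$ is large enough in terms of $\delta$, no
front comes to rest and $\theta=1$. The second alternative involves only
finitely many local probabilities, so it is an open condition on $p$.
Therefore the first alternative holds at $p_c$.

The fact that obstacles at many scales exclude Lipschitz curves goes
back to work on directed fractal percolation \cite{cha,cpp}. We prove
the version that we need by a standard $L^2$ flatness argument
(cf.\ \cite{dor}). Lipschitz surfaces are used as barriers to bootstrap
percolation in \cite{ghs}.

\subsubsection*{Notation}

We write $|\cdot|$ for the Euclidean norm, and $e_1,\ldots,e_d$ for the
standard basis. Diameters are Euclidean. Let
$B(y,t):=\{x\in\Z^d:|x-y|\leq t\}$ and $B(t):=B(0,t)$. Throughout,
$$k:=\lceil r/2\rceil,\qquad\text{so that}\qquad k<r\leq2k.$$
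An event is {\dof increasing} if it is preserved by adding vertices to
$W$. The Harris inequality states that increasing events are positively
correlated.

\section{The Lattices}\label{sec-lat}

Define a finite group $\Gamma_0$ of orthogonal matrices and two vectors
$a,b$ as follows.
\begin{align*}
d=2:&\quad \Gamma_0=\{\text{rotations by multiples of }\pi/2\},
 && a=e_1, && b=-e_1-e_2;\\
d\geq3:&\quad \Gamma_0=\{\text{signed permutation matrices}\},
 && a=2e_1+e_2, && b=-2e_1+e_2.
\end{align*}
Let $\Gamma:=\Gamma_0\times\Z_2$ act on $\Z^d$ through its first factor,
and let $\iota:=(-\mathrm{Id},0)\in\Gamma$. The graph $G(d,r,m)$ has
vertex set $V=\Z^d\times\Gamma\times\Z_m\times\Z_k$. Distinct vertices
$(x,\gamma,i,j)$ and $(x',\gamma',i',j')$ are adjacent if either
\begin{align*}
&x'=x\quad\text{and}\quad i'-i\in\{-1,0,1\},\qquad\text{or}\\
&x'\in\{x+\gamma a,\;x+\gamma b\},\quad \gamma'=\gamma\iota
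\quad\text{and}\quad i'=i.
\end{align*}
This relation is symmetric. It defines a Cayley graph of
$(\Z^d\rtimes\Gamma)\times\Z_m\times\Z_k$, of degree less than
$(3|\Gamma|+2)k$. In particular, translations and left multiplication by
elements of $\Gamma$ are automorphisms.

The vertices with a given $x$ form the {\dof cell} $x$. Those with given
$(x,i)$ form a {\dof room}, and those with given $(x,\gamma,i)$ form a
{\dof port}. Thus a cell is a ring of $m$ rooms, each of which is a
clique. A port has $k$ vertices, all with the same closed neighbourhood.
Outside its own cell, it is joined to $k$ vertices in each of the cells
$x+\gamma a$ and $x+\gamma b$. We take $o$ to lie in the cell $0$.

The sets $\{\gamma a,\gamma b\}$ for $\gamma\in\Gamma$ are called
{\dof pairs}, and their union is denoted $\cN$. We have $\cN=-\cN$, the
set $\cN$ generates $\Z^d$, and $|v|\leq3$ for $v\in\cN$. Cells $x,y$
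are {\dof neighbours} if $y-x\in\cN$. Paths and connectivity of cells
refer to this relation.

For $X\subseteq\Z^d$, let $V(X)$ be the union of the cells in $X$. Let
$\cl{A}_X$ be the final infected set of the model on the subgraph
induced by $V(X)$, started from $A\cap V(X)$. A cell is {\dof full} in a
set $A$ if it is contained in $A$. It is {\dof primed} in $A$ if one of
its rooms has at least $k$ vertices in $A$.

\begin{lemma}[local rules]\label{local}
Let $A=\cl{A_0}_X$ and $x\in X$. The following hold in $A$.
\begin{mylist}
\item If $x$ is primed and has a full neighbour, then $x$ is full.
\item If $\{v,w\}$ is a pair and $x+v,\,x+w$ are full, then $x$ is full.
\item If the cell $x$ meets $A\setminus A_0$, then $x$ is primed.
\end{mylist}
\end{lemma}

\begin{pf}
(i) Take a room of $x$ with $k$ vertices in $A$. Because of the factor
$\Z_2$ in $\Gamma$, at least two of its ports are joined to the full
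neighbour. A vertex of these ports that is not in $A$ would have
$2k\geq r$ neighbours in $A$. So both ports lie in $A$. Their $2k$
vertices infect this room and the adjacent rooms, and so on round the
ring.

(ii) A port of $x$ joined to $x+v$ and $x+w$ has $2k$ neighbours in $A$,
so it lies in $A$. Now apply (i).

(iii) A vertex of $A\setminus A_0$ has at least $r$ neighbours in $A$.
So would any vertex of its port that is not in $A$. Hence the whole port
lies in $A$.
\end{pf}

Call a unit vector $n$ {\dof stable} if $(n\cdot v)(n\cdot w)<0$ for
every pair $\{v,w\}$. For stable $n$, let
$\cN_n:=\{v\in\cN:n\cdot v<0\}$, so that $\cN=\cN_n\cup(-\cN_n)$. Let
$\cC_n$ and $\widehat\cC_n$ be the sets of linear combinations of
$\cN_n$ with non-negative integer and non-negative real coefficients
respectively.

\begin{lemma}[directions]\label{dir}
{\ }
\begin{mylist}
\item If a unit vector $n$ is not stable, then some pair $\{v,w\}$ has
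$n\cdot v<0$ and $n\cdot w\leq0$.
\item The stable vectors form a non-empty open $\Gamma$-invariant subset
of the sphere, and the sets $\cN_n$ are all images of each other under
$\Gamma$.
\item Let $n$ be stable and $\emptyset\neq S\subsetneq\cN_n$. Then there
exist $w\in S$, $v\in\cN_n\setminus S$ and $v'\in\cN_n$ such that
$\{-v,v'\}$ is a pair and $v+v'\in w+\cC_n$.
\item For every unit vector $u$ and every $\zeta\in\R^d$ we have
$\max_\gamma u\cdot\gamma\zeta\geq|\zeta|/d$.
\end{mylist}
\end{lemma}

\begin{pf}
Suppose first that $d=2$. The members of a pair are linearly
independent, and the negative of a pair is a pair; this gives (i). The
vector $n$ is stable if and only if $n_1(n_1+n_2)>0$ and
$n_2(n_2-n_1)>0$. Up to a rotation in $\Gamma_0$ this means $0<n_1<n_2$,
which gives (ii). For such $n$, the set $\cN_n$ is the union of two
classes,
$$\{(-1,0),(-1,-1)\}\quad\text{and}\quad\{(0,-1),(1,-1)\}.$$
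For $v\in\cN_n$, let $v'$ be the other member of its class. Then
$\{-v,v'\}$ is a pair, and $v+v'$ equals $(-2,-1)$ on the first class
and $(1,-2)$ on the second. We have
\begin{equation}\label{id2}
(-2,-1)=(0,-1)+2(-1,0),\qquad (1,-2)=(-1,0)+2(1,-1).
\end{equation}

Now let $d\geq3$. The pairs are the sets
$\{\sigma e_j+2e_i,\,\sigma e_j-2e_i\}$ with $i\neq j$ and
$\sigma=\pm1$. So $n$ is stable if and only if
$\max_j|n_j|<2\min_i|n_i|$. If this fails, then taking the extremal
$i,j$ and $\sigma n_j<0$ gives (i). If it holds, then up to sign changes
all coordinates of $n$ are positive, and $\cN_n$ is the union of the $d$
classes $\{-2e_i\pm e_j:j\neq i\}$, for $i=1,\ldots,d$. This gives (ii).
For $v=-2e_i+\sigma e_j$, let $v'=-2e_i-\sigma e_j$. Then $\{-v,v'\}$ is
a pair and $v+v'=-4e_i$. For distinct $i,j,l$ we have
\begin{equation}\label{id3}
-4e_i=(-2e_j+e_l)+(-2e_l+e_j)+(-2e_i+e_j)+(-2e_i+e_l).
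\end{equation}

In both cases $v+v'$ depends only on the class of $v$. Suppose that
(iii) fails for $S$. If $w\in S$ and $v$ is in the same class, then
$v+v'=w+w'\in w+\cC_n$, so $v\in S$. Thus $S$ contains a whole class. By
\eqref{id2} or \eqref{id3}, it then contains every other class, a
contradiction.

For (iv) with $d=2$, some rotation brings $\zeta$ within angle $\pi/4$
of $u$. With $d\geq3$, match the largest coordinates of $u$ and $\zeta$,
and choose the signs so that every term of the inner product is
non-negative.
\end{pf}

\begin{lemma}[cones]\label{cone}
There is $M=M(d)\geq1$ such that for each stable $n$ there is a unit
vector $e$ with the following property. Let $D\subseteq\Z^d$ satisfy
$D+\cC_n\subseteq D$, and put $\widehat D:=D+\widehat\cC_n$. If
$q\in\widehat D$ and $t\geq1$, then every point of $\R^d$ within
distance $t$ of $q-Mte$ lies in $\widehat D$, and every such point of
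$\Z^d$ lies in $D$. Moreover $u-Me\in\widehat\cC_n$ whenever $|u|\leq1$.
\end{lemma}

\begin{pf}
By rounding coefficients down, every point of $\widehat\cC_n\cap\Z^d$ is
in $\cC_n+F$, for a fixed finite set $F\subset\Z^d$. Since $\cN_n$
generates the group $\Z^d$, there is $z\in\cC_n$ with
$z+F\subseteq\cC_n$. Hence $(z+\widehat\cC_n)\cap\Z^d\subseteq\cC_n$.
Choose $-e$ in the interior of $\widehat\cC_n$. If $M$ is large, then
for all $t\geq1$ the real ball of radius $t$ about $-Mte$ lies in
$z+\widehat\cC_n\subseteq\widehat\cC_n$. All the assertions follow. By
Lemma \ref{dir}(ii), one $M$ serves for all $n$.
\end{pf}

\begin{lemma}[non-triviality]\label{pos}
We have $p_c>0$.
\end{lemma}

\begin{pf}
Let ${\cal U}$ be a finite family of finite subsets of
$\Z^d\setminus\{0\}$. In ${\cal U}$-bootstrap percolation, $x\in\Z^d$
becomes infected once $x+U$ is infected for some $U\in{\cal U}$. We use
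the following result \cite{bbms}, \cite[Theorem 1.1]{hs}. Suppose that
every open hemisphere contains a non-empty open set of directions $n$
for which no $U\in{\cal U}$ lies in $\{v:n\cdot v<0\}$. Then, from a
product measure of small enough density, almost surely not all of $\Z^d$
is infected.

By Lemma \ref{dir}(ii),(iv), this applies to the family of pairs. Now
consider a cell $x$ disjoint from $W$. Its first infected vertex needs
$r>k$ infected neighbours outside the cell. So for some pair $\{v,w\}$,
both $x+v$ and $x+w$ already contain infected vertices. Hence the cells
that meet $\cl{W}$ are all infected in the ${\cal U}$-process started
from the cells that meet $W$. The latter are independent, with density
tending to $0$ as $p\to0$.
\end{pf}

\section{Discontinuity and Slow Convergence}\label{sec-disc}

Fix the following constants, which depend only on $d$:
$$M_1:=(M+1)(5+d),\qquad \kappa:=\lceil2d(M_1+2)\rceil,\qquad
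C_0:=(18\kappa+1)^d.$$
A {\dof scale} is a number $s=\kappa^j$ with $j\geq1$ an integer. By
taking a maximal $s$-separated subset, any $X\subseteq B(9\kappa s)$ can
be covered by at most $C_0$ balls of radius $s$ with centres in $X$.

For $y\in\Z^d$ and a scale $s$, let $Y(y,s)$ be the set of cells that
can be reached from $B(y,5s)$ by a path of cells primed in
$$\big\langle W\cup V(B(y,5s))\big\rangle_{B(y,9\kappa s)}.$$
This set is increasing in $W$, and depends only on the cells in
$B(y,9\kappa s)\setminus B(y,5s)$. Define
$$g(s)=g_p(s):=\prob_p\big(|z|\geq\kappa s/2\text{ for some }z\in Y(0,s)\big).$$
Let $\cG(R)$ be the event that every cell of $B(2R)$ is full in
$\cl{W\cup V(B(R))}_{B(3R)}$. All three theorems rest on the next
result, which is proved in Section \ref{sec-growth}.

\begin{prop}[growth]\label{growth}
For each $\delta\in(0,1)$ there is an integer $\nu(\delta)$, depending
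only on $\delta$ and $d$, with the following property. If $p>0$ and
$g_p(s)\geq\delta$ for at least $\nu(\delta)$ scales $s$, then there is
$c>0$ such that $\prob_p(\cG(R))\geq1-e^{-cR}$ for all large $R$.
\end{prop}

The conclusion implies that $\theta(p)=1$. Indeed, if $R$ is large then
with positive probability $\cG(2^iR)$ occurs for all $i\geq0$. These
events are independent of the event $V(B(R))\subseteq W$. So
$\cl{W}=V$ with positive probability, and hence almost surely by
ergodicity.

For the opposite bound we need a version of internal spanning. A finite
sequence of distinct vertices $z_1,z_2,\ldots$ outside $W$ is
{\dof legal} if each $z_i$ has at least $r$ neighbours in
$W\cup\{z_1,\ldots,z_{i-1}\}$. A non-empty finite connected set $X$ of
cells is {\dof spanned} if there is a legal sequence in $V(X)$ that
visits every cell of $X$ not already full in $W$. This event depends
only on the cells in $X^+:=X\cup(X+\cN)$. By Lemma \ref{local}(iii),
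every cell of a spanned set $X$ is primed in $\cl{W}_{X^+}$.

\begin{lemma}[spanned sets]\label{span}
{\ }
\begin{mylist}
\item If $s\geq6$, then every spanned set of diameter at least $s$
contains a spanned set with diameter in $[s,3s]$.
\item If $o\in\cl{W}\setminus W$, then $0$ lies in a spanned set $X$
with $o\in\cl{W}_{X^+}$. If $\cl{W}=V$, then $0$ lies in spanned sets of
arbitrarily large diameter.
\end{mylist}
\end{lemma}

\begin{pf}
Consider the cells visited by a legal sequence, together with any finite
set of cells that are full in $W$. Each component of this set is
spanned, because vertices in different components are not adjacent.

For (i), build up the given set one cell at a time: first the cells full
in $W$, then the others in the order of their first visits. At every
stage all components are spanned. The first component to have diameter
at least $s$ has diameter at most $2(s+3)\leq3s$.

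For (ii), take a legal sequence that contains $o$, and the component of
$0$ among its cells. If $\cl{W}=V$, take instead a long path of cells
from $0$, and a legal sequence that contains all its vertices outside
$W$.
\end{pf}

Let $f(s)=f_p(s)$ be the probability that some spanned set with diameter
in $[s,3s]$ meets $B(s)$. This event depends only on the cells in
$B(5s)$. Let $u(s)=u_p(s)$ be the probability that $0$ lies in a spanned
set of diameter at least $s$.

\begin{lemma}[recursion]\label{rec}
For every scale $s$,
$$f(\kappa s)\leq C_0\,g(s)f(s)\qquad\text{and}\qquad
u(s)\leq C_0\sum_{i\geq0}f(\kappa^is).$$
\end{lemma}

\begin{pf}
Cover $B(4\kappa s)$ by at most $C_0$ balls $B(y,s)$ with
$|y|\leq4\kappa s$. Let $X$ be a spanned set that meets $B(\kappa s)$
and has diameter in $[\kappa s,3\kappa s]$. By Lemma \ref{span}(i) it
contains a spanned set with diameter in $[s,3s]$, which meets one of the
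balls $B(y,s)$. Since $X^+\subseteq B(y,9\kappa s)$, we have
$X\subseteq Y(y,s)$. So $Y(y,s)$ contains a cell at distance at least
$\kappa s/2$ from $y$. For a given $y$, the first of these two events
depends on the cells in $B(y,5s)$, and the second on the cells outside
it. This proves the first bound.

Similarly, the probability that $0$ lies in a spanned set with diameter
in $[t,\kappa t)$ is at most $C_0f(t)$. Summing over $t=\kappa^is$ gives
the second bound.
\end{pf}

Suppose that $g_p(s)>\delta$ for fewer than $\nu(\delta)$ scales. Then
Lemma \ref{rec} gives
\begin{equation}\label{decay}
f_p(\kappa^{j})\leq\delta^{-\nu(\delta)}\,(C_0\delta)^{j-1}f_p(\kappa),
\qquad j\geq1.
\end{equation}

\begin{pfof}{Theorem \ref{main}}
Let $\delta_0:=1/(2C_0)$. We claim that for $p\in(0,1]$,
\begin{equation}\label{crit}
\theta(p)=1\quad\Longleftrightarrow\quad
g_p(s)>\delta_0\text{ for at least $\nu(\delta_0)$ scales }s.
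\end{equation}
The implication from right to left follows from Proposition
\ref{growth}. If the right side fails, then \eqref{decay} with
$\delta=\delta_0$ shows that $\sum_jf(\kappa^j)<\infty$. So $u(s)\to0$
as $s\to\infty$, and Lemma \ref{span}(ii) gives $\theta(p)<1$.

Each $g_p(s)$ is a polynomial in $p$. Therefore, by \eqref{crit}, the
set $\{p:\theta(p)=1\}$ is relatively open in $(0,1]$. It contains $1$,
the function $\theta$ is non-decreasing, and $p_c>0$ by Lemma \ref{pos}.
So this set equals $(p_c,1]$, with $0<p_c<1$.
\end{pfof}

For $0<p\leq p_c$ we now know that $\theta(p)<1$. By Proposition
\ref{growth}, the bound \eqref{decay} then holds for {\em every}
$\delta\in(0,1)$. Hence for each $\alpha>0$ there is $C_\alpha$ such
that
\begin{equation}\label{tail}
f_p(s)+u_p(s)\leq C_\alpha\,s^{-\alpha}
\qquad\text{for all scales $s$ and all }p\in(0,p_c].
\end{equation}

\begin{pfof}{Theorem \ref{slow}}
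Let $p>p_c$ and $\eta>0$. By \eqref{crit} and Proposition \ref{growth},
there is $R_0$ such that with probability at least $1-\eta$ all the
events $\cG(2^iR_0)$, $i\geq0$, occur. Since $\theta(p)=1$, for large
$R$ we have $V(B(R_0))\subseteq\cl{W}_{B(3R)}$ with probability at least
$1-\eta$. On these two events, $V(B(R))\subseteq\cl{W}_{B(3R)}$. The
torus is covered by a bounded number of balls of radius $R=L/10$, so
$I(L,p)\to1$.

For the second assertion we may assume $\epsilon<1$. Put
$p=p_c+L^{-\epsilon}$, and let $s$ be the largest scale with
$s^d\leq L^\epsilon$. If the whole torus is infected, then its set of
cells is spanned. The proof of Lemma \ref{span}(i) applies on the torus,
and gives a spanned set with diameter in $[s,3s]$. Since $s=o(L)$, we
obtain $I(L,p)\leq L^df_p(s)$. The event defining $f(s)$ depends on
$O(s^d)$ vertices, so
$$f_p(s)\leq(p/p_c)^{O(s^d)}f_{p_c}(s)=O\big(f_{p_c}(s)\big).$$
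As $s\geq L^{\epsilon/d}/\kappa$, the result follows from \eqref{tail}
with $\alpha>d^2/\epsilon$.
\end{pfof}

\begin{pfof}{Theorem \ref{shape}(i)}
Let $\theta_j(p):=\prob_p(o\in\cl{W}_{B(\kappa^j+3)})$. This is a
polynomial in $p$, and $\theta_j\uparrow\theta$. The difference
$\theta_{j+1}-\theta_j$ is the probability of an event that depends on
$O(\kappa^{dj})$ vertices. By Lemma \ref{span}(ii) it is at most
$u_p(\kappa^j)$.

If an event $E$ depends on $N$ vertices and $p\in[\eta,1-\eta]$, then
the $i$th derivative of $\prob_p(E)$ has absolute value at most
$(N/\eta)^i\,\prob_p(E)$. So by \eqref{tail}, the series
$\sum_j(\theta_{j+1}-\theta_j)$ and all its term-by-term derivatives
converge uniformly on $[\eta,p_c]$, for each small $\eta>0$.
\end{pfof}

\begin{pfof}{Theorem \ref{shape}(ii)}
Here $C$ denotes various constants that depend only on $d$ and $r$. If
$p=\lambda m^{-1/k}\leq1$, then a given cell fails to be primed in $W$
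with probability at most $(1-p^k)^m\leq e^{-\lambda^k}$. The event
defining $g(s)$ occurs if the cells $0,a,2a,\ldots,\kappa sa$ are all
primed in $W$. So for a large enough $\lambda=\lambda(d,r)$, we have
$g_p(s)>\delta_0$ for the first $\nu(\delta_0)$ scales. By \eqref{crit},
$p_c\leq Cm^{-1/k}$.

Now take $p=p_c$. Let $F$ be the event that some vertex of
$V(B(4\kappa))$ has at least $r$ neighbours in $W$. The degree is
bounded and $r\geq k+1$, so
$$\prob(F)\leq Cm\,p_c^{\,r}\leq Cm^{-1/k}.$$
If $B(4\kappa)$ contains a spanned set then $F$ occurs. In particular
$f(\kappa)\leq\prob(F)$. Lemma \ref{rec} and \eqref{decay} with
$\delta=\delta_0$ now give $u(\kappa)\leq C\,\prob(F)$. Finally, by
Lemma \ref{span}(ii),
$\theta(p_c)\leq p_c+\prob(F)+u(\kappa)\leq Cm^{-1/k}$.
\end{pfof}

\section{Growth}\label{sec-growth}

We deduce Proposition \ref{growth} from the corresponding statement for
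flat fronts. Given a unit vector $n$, a number $K\geq1$ and a positive
integer $\ell$, write
\begin{equation}\label{def-a}
H:=\{y\in\Z^d:n\cdot y\leq-\ell\}\qquad\text{and}\qquad
A:=\cl{W\cup V(H)}_{B(K\ell)}.
\end{equation}

\begin{prop}[flat fronts]\label{flat}
For each $\delta\in(0,1)$ there is $\nu(\delta)$, depending only on
$\delta$ and $d$, with the following property. Suppose that $p>0$ and
$g_p(s)\geq\delta$ for at least $\nu(\delta)$ scales. Then for every
unit vector $n$ there are $K\geq1$ and $c>0$ such that, for all large
$\ell$, the cell $0$ is full in $A$ with probability at least
$1-e^{-c\ell}$.
\end{prop}

\begin{pfof}{Proposition \ref{growth}}
By compactness there are finitely many unit vectors $n_i$, with
constants $K_i$ from Proposition \ref{flat}, such that every unit vector
is within distance $1/(2K_i)$ of some $n_i$. Let $K=\max_iK_i$ and
$\ell=\lfloor R/(2K^2)\rfloor$. For each $x\in B(2R)$ and each $i$,
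consider the translate by $x$ of the event in Proposition \ref{flat} for
$n_i$. For some $c>0$ and all large $R$, all these events occur with
probability at least $1-e^{-cR}$.

Suppose that they do, but that $\cG(R)$ fails. Let $x$ be a cell of
least norm that is not full in $\cl{W\cup V(B(R))}_{B(3R)}$. Then
$R<|x|\leq2R$. Choose $n_i$ within $1/(2K_i)$ of $x/|x|$. If
$y\in B(x,K_i\ell)$ and $n_i\cdot(y-x)\leq-\ell$, then
$x\cdot(y-x)\leq-|x|\ell/2$, and so
$$|y|^2\leq|x|^2-|x|\ell+K^2\ell^2<|x|^2.$$
Hence all such cells $y$ are full. Since
$B(x,K_i\ell)\subseteq B(3R)$, the event at $x$ shows that $x$ is full,
a contradiction.
\end{pfof}

Directions that are not stable need no assumption on $g$.

\begin{pfof}{Proposition \ref{flat} when $n$ is not stable}
Take a pair $\{v,w\}$ with $n\cdot v<0$ and $n\cdot w\leq0$, as in Lemma
\ref{dir}(i). Let $t=\lfloor K\ell/3\rfloor$. If the cell $0$ is not
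full in $A$, then Lemma \ref{local}(ii) gives a path from $0$ with $t$
steps, each equal to $v$ or $w$, none of whose cells is full in $A$.
This path stays in $B(K\ell)$, so it avoids $H$. Hence at most
$\ell/|n\cdot v|$ of its steps equal $v$.

The cells of the path are distinct, and each cell is full in $W$
independently with a fixed probability $\rho>0$. So the failure
probability is at most
$$e^{-\rho t}\sum_{i\leq\ell/|n\cdot v|}\binom ti.$$
If $K$ is large enough, this is at most $e^{-\rho t/2}$ for all large
$\ell$.
\end{pfof}

From now on $n$ is stable. Write $\cC=\cC_n$, and let $e$ be as in Lemma
\ref{cone}. Since $n\cdot v<0$ for all $v\in\cN_n$, we can fix
$K=K(n)$ so that for all $\ell\geq1$,
\begin{equation}\label{def-k}
z\in B(5M\ell),\quad y\in z+\cC,\quad n\cdot y\geq-\ell-6
\qquad\Longrightarrow\qquad y\in B(K\ell).
\end{equation}
With $H$ and $A$ as in \eqref{def-a}, define the {\dof front}
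$$D:=\{x\in\Z^d:\text{every cell of $x+\cC$ lies in $H$ or is full in }A\}.$$
Then $H\subseteq D$ and $D+\cC\subseteq D$, and every cell of
$D\cap B(K\ell)$ is full in $A$. Our aim is to show that $0\in D$ with
high probability.

\begin{lemma}[sweeping]\label{sweep}
If $z\in B(5M\ell)$ is primed in $A$ and has a neighbour in $D$, then
$z\in D$. Consequently, if $B(y,9\kappa s)\subseteq B(5M\ell)$ and
$B(y,5s)\subseteq D$, then $Y(y,s)\subseteq D$.
\end{lemma}

\begin{pf}
Call a cell $x\in z+\cC$ {\em exposed} if it is primed in $A$ and has a
neighbour in $D$, but is not in $D$. We must show that $z$ is not
exposed. Exposed cells lie in the finite set $(z+\cC)\setminus H$, so if
there are any, we can choose one, $x$, with $n\cdot x$ minimal. All the
cells whose fullness we use below lie in $B(K\ell)$, by \eqref{def-k}.

Let $S:=\{w\in\cN_n:x+w\in D\}$. If $x-w\in D$ for some $w\in\cN_n$ then
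$x\in D$, which is false. So the neighbour of $x$ in $D$ has the form
$x+w$ with $w\in\cN_n$, and $S\neq\emptyset$. This neighbour is full, so
$x$ is full by Lemma \ref{local}(i). Since $x\notin D$, it follows that
$S\neq\cN_n$.

Take $w,v,v'$ as in Lemma \ref{dir}(iii). Then
$x+v+v'\in x+w+\cC\subseteq D$, so this cell is full. Thus for the cell
$x+v$, both members of the pair $\{-v,v'\}$ lead to full cells. By Lemma
\ref{local}(ii), $x+v$ is full. It has the neighbour $x+v+v'\in D$, and
it is not in $D$ because $v\notin S$. So $x+v$ is exposed, contradicting
the choice of $x$.

For the second assertion, $B(y,5s)$ is full in $A$, so $A$ contains the
set used to define $Y(y,s)$. Apply the first assertion along each path.
\end{pf}

Next we turn the clusters counted by $g$ into balls that the front
cannot cut. Put
$$K_0:=M_1+9\kappa,\qquad K_1:=2M(K_0^2+1)+M_1+1,\qquad K_2:=K_1+9\kappa.$$

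\begin{lemma}[obstacles]\label{obst}
For each $\delta\in(0,1)$ there is $\delta_1=\delta_1(\delta,d)>0$ with
the following property. For each scale $s$ with $g(s)\geq\delta$ there
are events $J(y,s)$, $y\in\Z^d$, such that:
\begin{mylist}
\item $J(y,s)$ depends only on the cells in $B(y,K_2s)$, and has
probability at least $\delta_1$;
\item if $J(y,s)$ occurs and $B(y,K_2s)\subseteq B(5M\ell)$, then $D$
contains either all or none of $B(y,s)$.
\end{mylist}
\end{lemma}

\begin{pf}
Cover $\{z\in\Z^d:\kappa s/2\leq|z|\leq9\kappa s\}$ by at most $C_0$
balls of radius $s$ with centres in this set. One of them, say
$B(\zeta,s)$, meets $Y(0,s)$ with probability at least $\delta/C_0$. Let
$E(y)$ be the increasing event that $Y(y,s)$ meets $B(y+\gamma\zeta,s)$
for every $\gamma\in\Gamma_0$. By symmetry and the Harris inequality,
$\prob(E(y))\geq(\delta/C_0)^{|\Gamma_0|}$. On $E(y)$, by Lemma
\ref{dir}(iv), for every unit vector $u$ there is $z'\in Y(y,s)$ with
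\begin{equation}\label{reach}
u\cdot(z'-y)\geq\frac{\kappa s}{2d}-s\geq(M_1+1)s.
\end{equation}
Let $J(y,s)$ be the event that $E(y')$ occurs for all
$y'\in(y+s\Z^d)\cap B(y,K_1s)$. There are at most $(2K_1+1)^d$ such
points $y'$, so the Harris inequality gives (i).

For (ii), suppose that $D$ meets $B(y,s)$. Let $t:=(K_0^2+1)s$ and
$\tau:=y+Mte$, and let $z$ be a point of $D$ nearest to $\tau$. Then
$|z-\tau|\leq Mt+s$, so $|z-y|\leq2Mt+s$. If $|z-\tau|\leq K_0^2s$, then
$B(y,s)$ lies within distance $t$ of $z-Mte$, and so
$B(y,s)\subseteq D$ by Lemma \ref{cone}.

It remains to rule out $|z-\tau|>K_0^2s$. Choose $y'\in y+s\Z^d$ within
distance $ds$ of $z-M(5+d)se$. By Lemma \ref{cone},
$B(y',5s)\subseteq D$. Also $|y'-z|\leq M_1s$, so $|y'-y|\leq K_1s$.
Hence $E(y')$ occurs, and $Y(y',s)\subseteq D$ by Lemma \ref{sweep}.
Apply \eqref{reach} at $y'$ with $u=(\tau-z)/|\tau-z|$. This gives
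$z'\in D$ with $u\cdot(z'-z)\geq s$ and $|z'-z|\leq K_0s$. Therefore
$$|\tau-z'|^2\leq|\tau-z|^2-2s|\tau-z|+K_0^2s^2<|\tau-z|^2,$$
contradicting the choice of $z$.
\end{pf}

Fix a unit vector $e'$ orthogonal to $e$. For a function
$h:[0,\ell]\to\R$, write $q(t):=te'+h(t)e$. Say that $h$ {\dof avoids}
the scale $s$ if $J(y,s)$ fails for every $y\in\Z^d$ within distance
$s/2$ of the curve $q$.

\begin{lemma}[no Lipschitz curve]\label{lip}
For each $\delta\in(0,1)$ there is $\nu(\delta)$, depending only on
$\delta$ and $d$, with the following property. Given $\nu(\delta)$
scales at which $g\geq\delta$, there is $c>0$ such that for all large
$\ell$, with probability at least $1-e^{-c\ell}$, no $M$-Lipschitz
function $h:[0,\ell]\to\R$ with $|h(0)|\leq2M\ell$ avoids all these
scales.
\end{lemma}

\begin{pf}
Let $K_3:=\lceil2K_2\rceil+1$. Choose a power $T$ of $\kappa$ so large
that
\begin{equation}\label{def-t}
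2(16MT+3)(1-\delta_1)^{\lfloor T/K_3\rfloor/2}\leq1/2.
\end{equation}
Put $N:=\lceil128M^2T^2\rceil$ and $\nu(\delta):=N\log_\kappa T$. Among
the given scales we can then find $s_1<\cdots<s_N$ such that $Ts_i$
divides $s_{i+1}$ for each $i<N$. Let $\ell'$ be the largest multiple of
$Ts_N$ that is at most $\ell$. We work on $[0,\ell']$.

We first show that every $M$-Lipschitz function $h$ is mostly flat at
one of these scales. Let $h_s$ be the piecewise linear function that
agrees with $h$ at the multiples of $s$. Its derivative $h_s'$ is the
average of $h'$ over the intervals of the grid $s\Z$. The grids are
nested, so the functions $h'_{s_i}-h'_{Ts_i}$, $i=1,\ldots,N$, are
orthogonal in $L^2[0,\ell']$, and their squared norms sum to at most
$M^2\ell'$. Hence for some $s\in\{s_1,\ldots,s_N\}$,
\begin{equation}\label{energy}
\int_0^{\ell'}(h_s'-h_{Ts}')^2\leq\frac{M^2\ell'}{N}\leq\frac{\ell'}{128T^2}.
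\end{equation}
Call an interval of the grid $Ts\Z$ {\em flat} if $|h-h_{Ts}|\leq s/8$
at all multiples of $s$ in it. By the Cauchy--Schwarz inequality, an
interval that is not flat contributes at least
$(s/8)^2/(Ts)=Ts/(64T^2)$ to the integral in \eqref{energy}. So at least
half of the $\mu:=\ell'/(Ts)$ intervals are flat.

Now suppose that $h$ avoids this scale $s$. Let $\varphi$ be the
piecewise linear function obtained from $h_{Ts}$ by rounding its values
on $Ts\Z$ down to multiples of $s/8$. Let $y(t)$ be a point of $\Z^d$
nearest to $te'+\varphi(t)e$, chosen by a fixed rule. If $t$ is a
multiple of $s$ in a flat interval, then
$|y(t)-q(t)|\leq s/4+\sqrt d/2\leq s/2$, so $J(y(t),s)$ fails.

For a given $s$, there are at most $34M\ell\,(16MT+3)^\mu$ possible
functions $\varphi$, and at most $2^\mu$ possible sets of flat
intervals. Fix one of each. As $t$ ranges over the multiples of $K_3s$,
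the balls $B(y(t),K_2s)$ are disjoint, so the events $J(y(t),s)$ are
independent. At least $\lfloor T/K_3\rfloor\mu/2$ of these values of $t$
lie in flat intervals. By \eqref{def-t}, the probability that some $h$
avoids all the scales is therefore at most
$$\sum_{i=1}^N34M\ell\;2^{-\ell'/(Ts_i)},$$
which is exponentially small in $\ell$.
\end{pf}

\begin{pfof}{Proposition \ref{flat} when $n$ is stable}
Take $\nu(\delta)$ from Lemma \ref{lip} and $K$ from \eqref{def-k}. Fix
$\nu(\delta)$ scales at which $g\geq\delta$, and let $\ell$ be large.
Suppose that the cell $0$ is not full in $A$, so that $0\notin D$. With
$\widehat D$ as in Lemma \ref{cone}, define
$$h(t):=\sup\{\lambda\in\R:te'+\lambda e\in\widehat D\}.$$
By Lemma \ref{lip}, it suffices to show that $h$ is $M$-Lipschitz,
satisfies $|h(0)|\leq2M\ell$, and avoids each of the fixed scales.

We use Lemma \ref{cone} repeatedly. The vectors $-e$ and $\pm e'-Me$ lie
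in $\widehat\cC_n$. If $Me\in\widehat D$ then $0\in D$, so $h(0)\leq M$.
Since $D$ contains $H$, it meets $B(2\ell)$, so
$-2M\ell e\in\widehat D$ and $h(0)\geq-2M\ell$. Also
$h(t\pm\eta)\geq h(t)-M\eta$ for $\eta\geq0$. Thus $h$ is finite and
$M$-Lipschitz, and $|q(t)|\leq4M\ell$ for $t\in[0,\ell]$.

Let $q=q(t)$ be a point of the curve. Then $q-e\in\widehat D$, so a
point of $\Z^d$ nearest to $q-(Md+1)e$ lies in $D$. On the other hand
$q+e\notin\widehat D$, so a point of $\Z^d$ nearest to $q+(Md+1)e$ does
not lie in $D$. Both points are within distance
$Md+d+1\leq\kappa/2$ of $q$.

Hence, if $s$ is one of the fixed scales and $|y-q|\leq s/2$, then
$B(y,s)$ meets both $D$ and its complement. For large $\ell$ we have
$B(y,K_2s)\subseteq B(5M\ell)$. So $J(y,s)$ fails by Lemma
\ref{obst}(ii), as required.
\end{pfof}

\section*{Open Problems}

\begin{mylist}
\item Does $\theta$ have a jump on $\Z^d$ for some $r>d$, as the
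simulations of \cite{pr} suggest for $d=4$? The same question arises for
the polluted model of \cite{ghs} with $r=d=3$. In both cases a finite
healthy set can stop a front from sweeping along a cluster, so Lemma
\ref{sweep} has no direct analogue.
\item Let $p_{1/2}(L)$ satisfy $I(L,p_{1/2}(L))=1/2$. Theorem \ref{slow}
shows that $p_{1/2}(L)-p_c$ tends to $0$ more slowly than any power of
$L$. Does it lie between two negative powers of $\log L$?
\item Find the least degree of a $d$-dimensional lattice on which the
two-neighbour model has a first-order transition with $0<p_c<1$. Can the
degree be $4$?
\end{mylist}

\end{document}
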